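\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\mt}{\mathbf{t}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Mp}{Mp}
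\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title{Modular twists of traces of CM values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all functions on positive definite binary quadratic forms, of size at most $e^{O(\sqrt d)}$ in discriminant $-d$, for which the twisted traces of CM values of modular functions are coefficients of weakly holomorphic modular forms of fixed weight and level. Apart from trivial cases the weight is $1/2$ or $3/2$, and the twist is given on residue classes by meromorphic modular functions. In particular, the modularity theorem of Alfes and Ehlen for $\G_0(N)$ holds for a twist of size $o(\sqrt d)$ if and only if the twist is a linear combination of genus characters attached to the ideals of norm $N$.
\end{abstract}
\maketitle

\section{Introduction}

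A singular modulus is a value of Klein's function $j(z)$ at an imaginary quadratic point of the upper half plane $\h$. Zagier \cite{Za} discovered that the sums of the singular moduli of a given discriminant, weighted by a genus character, are the coefficients of weakly holomorphic modular forms of weights $1/2$ and $3/2$.

Let $\cQ$ be the set of positive definite integral binary quadratic forms $Q=[a,b,c]$. We put $d(Q)=4ac-b^2$ and $z_Q=(-b+i\sqrt{d(Q)})/2a$, and we write $\cQ_d$ for the forms with $d(Q)=d$. Let $\G\subset\SL_2(\Z)$ be any subgroup of finite index, with image $\overline\G$ in $\PSL_2(\Z)$. By a \emph{twist} for $\G$ we mean an arbitrary $\G$-invariant function $\chi:\cQ\to\C$. For $f$ in the space $M_0^!(\G)$ of weakly holomorphic modular functions we set
\[
 \mt_\chi(f;d)=\sum_{Q\in\G\backslash\cQ_d}\frac{\chi(Q)}{|\overline\G_Q|}f(z_Q),
 \qquad
 T_\chi(f)=\sum_{d>0}\mt_\chi(f;d)q^d,\qquad q=e^{2\pi i\tau}.
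\]
Let $W_0(\G)\subset M_0^!(\G)$ consist of the functions whose constant terms vanish at all cusps. The \emph{positive part} of a Fourier series is the sum of its terms with positive exponent.

Bruinier and Funke \cite{BF} obtained the traces over a lattice coset as coefficients of a theta lift of weight $3/2$. Alfes and Ehlen \cite[Theorem 5.5]{AE} twisted this lift for $\G=\G_0(N)$ by the genus character of a fundamental discriminant $\Delta$ which is a square modulo $4N$ (see also \cite{Ch}). For $f\in W_0(\G)$ their generating series are the positive parts of vector valued weakly holomorphic modular forms. Later work provided a lift of weight $1/2$ \cite{AGOR,AS1}, admitted inputs of other weights \cite{Al} or with poles in $\h$ \cite{AS2}, and explained the modularity by relations in generalized Jacobians \cite{BL}. All of these results start from a twist that is defined by congruence conditions.

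In this paper we leave the twist unspecified and give a necessary and sufficient condition for modularity. Our main result is Theorem \ref{thm:main}. For twists of slow growth it takes the following form.

\begin{theorem}\label{thm:intro}
Let $\chi$ be a twist for $\G$ with $\chi(Q)=o(\sqrt{d(Q)})$. The following are equivalent.
\begin{enumerate}[(i)]
\item There is a subgroup $\G'\subset\Mp_2(\Z)$ of finite index such that, for every $f\in W_0(\G)$, the series $T_\chi(f)$ is the positive part of a form in $M^!_{3/2}(\G')$.
\item There are $M\geq1$ and an even function $\varphi$ on $(\Z/M\Z)^3$ such that $\chi([a,b,c])=\varphi(a,b,c)$ for all $[a,b,c]\in\cQ$.
\end{enumerate}
The equivalence fails if $o$ is replaced by $O$.
\end{theorem}

\begin{remark}
Neither $\G$ nor $\G'$ is assumed to be a congruence subgroup. Theorem \ref{thm:main} treats every weight $k\in\frac12\Z$ and every twist of size $e^{O(\sqrt d)}$, which is the size of the singular moduli themselves.

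In Theorem \ref{thm:level} we turn the modularity statement of Alfes and Ehlen into an equivalence, for every $N$ and every fundamental $\Delta$. The twists of size $o(\sqrt d)$ for which it holds are spanned by genus characters attached to the integral ideals of norm $N$ in the quadratic algebra of discriminant $\Delta$. The twists in \cite{AE} belong to the primitive ideals.
\end{remark}

The sufficiency of our conditions follows readily from \cite{BF,AS1}. The new part is their necessity. We compare the contributions of the CM points near a cusp with the Hardy--Ramanujan expansion of the coefficients of a modular form. For the classical traces, the relation between the two appears in work of Bruinier, Jenkins and Ono \cite{BJO} and of Duke \cite{Du}. Here the comparison forces an unknown twist to be given near each cusp by finitely many formal Laurent series. We then show that these series are expansions of modular functions. This step uses Serre duality, in the spirit of \cite{Bo2,BL}.

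Section 2 collects the tools that we need. In Section 3 we find all intertwiners of the kind used in \cite{AE}. Section 4 studies a twist at the cusps, and Section 5 contains the main theorem. In Section 6 we deduce Theorem \ref{thm:intro}, treat $\G_0(N)$, and show by examples that the hypotheses of the main theorem cannot be omitted.

\section{Preliminaries}

We write $e(x)=e^{2\pi ix}$ and $s=\sqrt d$, where $d=d(Q)$ if a form $Q$ is under consideration. The weight $k$ lies in $\frac12\Z$, powers are principal values, and $\epsilon_{3/2}=1$, $\epsilon_{1/2}=-1$. The group $\SL_2(\Z)$ acts on forms so that $z_{\gamma Q}=\gamma z_Q$. Let $X$ be the compactification of $Y=\G\backslash\h$. Then $\mt_\chi(f;d)$ is the value of $f$ on the divisor
\[
 Z_\chi(d)=\sum_{Q\in\G\backslash\cQ_d}\frac{\chi(Q)}{|\overline\G_Q|}\,(z_Q)
\]
on $Y$. Since $z_Q$ and $d(Q)$ determine $Q$, there is no cancellation in this sum.

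\begin{definition}\label{def:modular}
A twist $\chi$ for $\G$ is \emph{modular of weight $k$} if there are a subspace $W\subset M_0^!(\G)$ of finite codimension and a subgroup $\G'\subset\Mp_2(\Z)$ of finite index such that $T_\chi(f)$ is the positive part of a form in $M_k^!(\G')$ for every $f\in W$. It is \emph{negligible} if the points $z_Q$ with $\chi(Q)\neq0$ lie in finitely many $\G$-orbits.
\end{definition}

Neither notion changes if $\G$ is replaced by a subgroup $\G_1$ of finite index. Indeed, the series $T_\chi(f)$ formed with $\G_1$ equals the series $T_\chi(\operatorname{Tr}f)$ formed with $\G$, where $\operatorname{Tr}f=\sum_{\gamma\in\overline\G_1\backslash\overline\G}f\circ\gamma$. Note that $\operatorname{Tr}$ maps $W_0(\G_1)$ to $W_0(\G)$.

\begin{lemma}\label{lem:negl}
The following are equivalent: $\chi$ is negligible; the divisors $Z_\chi(d)$ span a space of finite dimension; $T_\chi$ vanishes on a subspace of finite codimension in $M_0^!(\G)$.
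\end{lemma}

\begin{proof}
A set of divisors spans a space of finite dimension exactly if the union of their supports is finite. Moreover, a divisor on the affine curve $Y$ is determined by the linear form it defines on $M_0^!(\G)$.
\end{proof}

\subsection{Twists given by modular functions}
Let $k\in\{\frac12,\frac32\}$ and $M\geq1$. For a class $\mu\in(\Z/M\Z)^3$ of forms, with characteristic function $1_\mu$, put
\[
 \theta_\mu(Q)=\tfrac12s^{k-3/2}\bigl(1_\mu(Q)+\epsilon_k1_\mu(-Q)\bigr).
\]
Let $\cK$ be the field of meromorphic modular functions for $\G\cap\G(M)$. We denote by $\cK_{M,k}$ the space of families $g=(g_\mu)$ in $\cK$ with $g_{-\mu}=\epsilon_kg_\mu$. Such a family defines the twist
\begin{equation}\label{eq:chig}
 \chi_g(Q)=s^{k-3/2}g_{Q\bmod M}(z_Q)
\end{equation}
for $\G\cap\G(M)$, where the value at a pole is taken to be $0$. Away from the poles, $\chi_g(Q)=\sum_\mu g_\mu(z_Q)\theta_\mu(Q)$.

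\begin{lemma}\label{lem:dense}
For every class $\mu$ and every $z\in\h$ there is a sequence of forms $Q\in\mu\cap\cQ$ with $d(Q)\to\infty$ and $0<|z_Q-z|\ll1/s$. In particular, $\chi_g$ is negligible only if $g=0$.
\end{lemma}

\begin{proof}
Let $Q_z$ be the positive definite real form with root $z$ and $d(Q_z)=1$. For large $R$ choose $Q\in\mu$ outside the line $\R Q_z$ with $Q=RQ_z+O(M)$. This gives the first claim. The points $z_Q$ eventually avoid any closed discrete subset of $\h$, which gives the second.
\end{proof}

\subsection{The theta lifts}
Equip the space of rational binary quadratic forms with a positive rational multiple $\fq$ of $d$. Let $\Lambda$ be an even lattice in this space, $\Lambda'$ its dual, and $\rho_\Lambda$ the Weil representation of $\Mp_2(\Z)$ on $\C[\Lambda'/\Lambda]$, with standard basis $(\e_\mu)$. The next result is \cite[Theorem 4.5, Corollary 4.8]{BF} for $k=3/2$. For $k=1/2$ it is the case of weight $0$ of the Millson lift in \cite[Sections 4 and 5]{AS1}.

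\begin{theorem}\label{thm:lift}
Let $k\in\{\frac12,\frac32\}$, and let $\G$ be a congruence subgroup which preserves $\Lambda$ and acts trivially on $\Lambda'/\Lambda$. For $f\in W_0(\G)$ there is a form $I(f)\in M^!_{k,\rho_\Lambda}$ with positive part
\[
 \sum_{\mu\in\Lambda'/\Lambda}\sum_Q\fq(Q)^{k/2-3/4}\bigl(1_\mu(Q)+\epsilon_k1_\mu(-Q)\bigr)\frac{f(z_Q)}{|\overline\G_Q|}\,q^{\fq(Q)}\e_\mu,
\]
where $Q$ runs over the $\G$-classes of positive definite forms in $\Lambda'$.
\end{theorem}

Take $\fq=d$ and $\Lambda=M\Z^3$, and change the group as above. It follows that for every $\G\subset\G(M)$ of finite index the twists $\theta_\mu$ are modular of weight $k$, with $W=W_0(\G)$.

\subsection{Expansions at the cusps}
For a cusp $\ell=\sigma_\ell\infty$ of $\G$, with $\sigma_\ell\in\SL_2(\Z)$ and width $w_\ell$, let $q_\ell=e(\sigma_\ell^{-1}z/w_\ell)$. The function field of $X$ embeds into $\cA=\bigoplus_\ell\C((q_\ell))$. Let $\cA_B\subset\cA$ consist of the elements with poles of order at most $B$, and let $\Res$ denote the sum of the residues at the cusps. We use two standard consequences of the Riemann--Roch theorem and Serre duality \cite[Chapter II]{Se}.
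\begin{enumerate}
\item[(R)] The space $M_0^!(\G)+\cA_0$ has finite codimension in $\cA$. Hence, if $W\subset M_0^!(\G)$ has finite codimension, then $\cA=W+\cA_B$ for large $B$.
\item[(D)] If $\omega\in\bigoplus_\ell\C((q_\ell))\,dq_\ell$ satisfies $\Res(f\omega)=0$ for all $f\in M_0^!(\G)$, then $\omega$ is the expansion of a meromorphic differential on $X$ without poles in $Y$.
\end{enumerate}

\subsection{Coefficients of weakly holomorphic modular forms}
In this subsection and in Section 4 we write
\[
 \gamma=\begin{pmatrix}\alpha&\beta\\ n&\delta\end{pmatrix}\in\SL_2(\Z),\qquad n>0.
\]
For $F\in M_k^!(\G')$ we define $p_\gamma(\eta)$ by
\[
 (F|\gamma)(\tau)=(n\tau+\delta)^{-k}F(\gamma\tau)=\sum_{\eta>0}p_\gamma(\eta)q^{-\eta^2}+O(1),\qquad\Im\tau\to\infty.
\]
A periodic function on $\Z$ is expanded as $\xi(d)=\sum_{r\in\Q/\Z}\hat\xi(r)e(-dr)$. We normalize the Bessel function by $\cI(x)=\sqrt{2\pi x}\,I_{k-1}(x)$. Then
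\begin{equation}\label{eq:bessel}
 \cI(x)=e^x\bigl(1-\kappa/x+O(x^{-2})\bigr),\qquad\kappa=(2k-1)(2k-3)/8,
\end{equation}
and $\cI(x)=e^x-\epsilon_ke^{-x}$ if $\kappa=0$. The following form of the expansion of Hardy and Ramanujan \cite{HR,RZ} holds in every weight. We include the proof to fix the constants.

\begin{lemma}\label{lem:HR}
Let $F\in M_k^!(\G')$ have positive part $\sum_{d\geq1}A(d)q^d$. There are unique periodic functions $\xi_\lambda$, $\lambda>0$, such that for every $\varepsilon>0$
\[
 s^{3/2-k}A(d)=\sum_{\lambda>\varepsilon}\xi_\lambda(d)\cI(\lambda s)+O(e^{\varepsilon s}),
\]
the sum being finite. For all $\gamma$ and all $\eta>0$ we have
\begin{equation}\label{eq:HR}
 \hat\xi_{4\pi\eta/n}(\alpha/n)=i^k(2n)^{-1/2}\eta^{1/2-k}e(\delta\eta^2/n)\,p_\gamma(\eta).
\end{equation}
There is a constant $n_1$, depending only on $\G'$, with the following property. If $s^{3/2-k}A(d)=O(e^{Rs})$ with $R>0$, then $p_\gamma(\eta)=0$ for $4\pi\eta>n_1R$, and $\hat\xi_\lambda(\alpha/n)=0$ for $n>n_1R/\lambda$.
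\end{lemma}

\begin{proof}
Uniqueness is clear from \eqref{eq:bessel}. Put $r=\alpha/n$ and $\tau=r+it$. The principal part of $F|\gamma$ contributes
\[
 S_r(\tau)=\Bigl(\frac i{nt}\Bigr)^k\sum_{\eta>0}p_\gamma(\eta)e(\delta\eta^2/n)e^{2\pi\eta^2/n^2t}
\]
to $F(\tau)=(i/nt)^k(F|\gamma)(\gamma^{-1}\tau)$. Let $\eta_0$ bound all $\eta$ that occur. Fix $n_0\geq1$ and an interval $J$ of length one with irrational endpoints. For $\Re\tau\in J$ and small $v=\Im\tau$ we claim that
\[
 F(\tau)=\sum_{r\in J,\ n\leq n_0}S_r(\tau)+O\bigl(v^{-|k|}e^{2\pi\eta_0^2/n_0^2v}\bigr).
\]
Choose $\gamma$ with $\Im\gamma^{-1}\tau\geq\sqrt3/2$. Then $v^2\leq|nt|^2\leq2v$, and $F-S_r=O(v^{-|k|})$. If $n\leq n_0$, then $r\in J$ because $v$ is small. If $n>n_0$, then $S_r$ lies within the error term. For every other fraction $r'=\gamma'\infty$ in the sum we have $\Im\gamma'^{-1}\tau\leq2/\sqrt3$, so that $S_{r'}=O(v^{-|k|})$. This proves the claim.

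Up to $O(e^{2\pi dv})$, the coefficient $A(d)$ is the integral of $F(\tau)e(-d\tau)$ over $J+iv$. For each $S_r$ we extend the path in the $t$-plane by two horizontal half-lines to $-\infty$, with an error of the same size. Hankel's formula
\[
 \frac1{2\pi i}\int t^{-k}e^{xt+y/t}\,dt=(x/y)^{(k-1)/2}I_{k-1}(2\sqrt{xy})
\]
gives the terms \eqref{eq:HR} for $r\in J$. With $v=1/n_0s$ the total error is $O(s^{|k|}e^{2\pi(\eta_0^2+1)s/n_0})$. Since $n_0$ and $J$ are arbitrary, the first two assertions follow.

If $s^{3/2-k}A(d)=O(e^{Rs})$, then $\xi_\lambda=0$ for $\lambda>R$. Up to a root of unity, each $F|\gamma$ is attained by a matrix with $n\leq n_1$, for a suitable $n_1$. So \eqref{eq:HR} gives the last assertion.
\end{proof}

In particular, a form with positive part $0$ has no poles and is therefore constant. Thus a form of weight $k\neq0$ is determined by its positive part.

\section{Intertwiners of Weil representations}

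Let $N\geq1$ and let $\Delta$ be a fundamental discriminant, possibly $1$. In this section $(a,b,c)$ stands for the form $[Na,b,c]$, and $\fq=d/4N|\Delta|$. As in \cite{AE}, let $\tilde\rho$ be the Weil representation of $\Z/2N\Z$ with the quadratic form $h\mapsto-\sgn(\Delta)h^2/4N$. We denote by $\cJ$ the space of periodic functions $\psi$ on $\Z^3\times\Z/2N\Z$, extended by zero to rational $(a,b,c)$, such that
\[
 \e_h\longmapsto\sum_{\mu\in\Lambda'/\Lambda}\psi(\mu,h)\e_\mu
\]
intertwines $\tilde\rho$ and $\rho_\Lambda$ for sufficiently small $\Lambda$.

Let $K=\Q\oplus\Q\sqrt\Delta$ be the quadratic algebra of discriminant $\Delta$, so that $K\simeq\Q\times\Q$ if $\Delta=1$. Put $x=(b+h\sqrt\Delta)/2$. In adelic terms, $\cJ$ is the space of Schwartz functions on the finite adeles which are supported on $\hat\Z^4$ and fixed by $\SL_2(\hat\Z)$ in the Weil representation of the quadratic form
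\begin{equation}\label{eq:quat}
 \fq(a,b,c)+\sgn(\Delta)\frac{h^2}{4N}=\frac1{|\Delta|}\Bigl(ac-\frac{\Nm x}N\Bigr).
\end{equation}

Let $\fn$ be an ideal of norm $N$ in the maximal order of $K$. It has the shape $l\,(\Z N'+\Z\frac{r+\sqrt\Delta}2)$ with $l\geq1$, $N=l^2N'$ and $r^2\equiv\Delta\bmod4N'$. It is primitive if $l=1$. We define
\[
 \psi_\fn(a,b,c,h)=\begin{cases}\chi_\Delta([N'a,b/l,c]),&\text{if $x\in\fn$ and $ac\equiv\Nm(x)/N\bmod\Delta$},\\0,&\text{otherwise}.\end{cases}
\]
Here $\chi_\Delta$ is the genus character of level $N'$ of \cite[Section I.2]{GKZ}. Its value on $[N'a,b',c]$ is $0$ if $\gcd(a,b',c,\Delta)>1$. Otherwise it is $\left(\frac\Delta m\right)$, for any $m$ prime to $\Delta$ that is represented by a form $[N_1a,b',N_2c]$ with $N_1N_2=N'$ and $N_i>0$.

Invariants of Weil representations have been studied in general, for instance in \cite{ES,MS}. We need the following explicit case.

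\begin{proposition}\label{prop:int}
The functions $\psi_\fn$, for the integral ideals $\fn$ of norm $N$, form a basis of $\cJ$.
\end{proposition}

\begin{proof}
For primitive $\fn$, the fact that $\psi_\fn\in\cJ$ is \cite[Proposition 3.2]{AE}, which rests on \cite[Proposition 4.2]{BO}. The general case follows, since $x\mapsto x/l$ is an isometry between the forms \eqref{eq:quat} for $N$ and $N'$. The sum of $\psi_\fn(1,b,c,h)$ over $c\bmod\Delta$ is the characteristic function of $\fn$. Each $\fn$ contains an element that lies in no other ideal of norm $N$, so the $\psi_\fn$ are linearly independent.

The space $\cJ$ is the tensor product of the corresponding local spaces $\cJ_p$. Put $f_p=\operatorname{ord}_pN$. It remains to bound $\dim\cJ_p$ by the number of integral ideals of $K_p$ of norm $p^{f_p}$. Let $e_p$ be the local additive character, and let $\omega$ be the Weil representation for $-\Nm(x)/N|\Delta|$ on $K_p$. For $\psi\in\cJ_p$, regarded as a function of $(a,c,x)$, consider the partial Fourier transform
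\[
 \tilde\psi(a,y)=\int_{\Q_p}\psi(a,c,\cdot)\,e_p(cy/|\Delta|)\,dc.
\]
On the hyperbolic plane this transform turns the Weil representation into the linear action. Thus $\tilde\psi(\mathbf v)=\omega(g)\tilde\psi(\mathbf vg)$ for $\mathbf v=(a,y)$ and $g\in\SL_2(\Z_p)$. By the support condition, $\tilde\psi$ is $\Delta\Z_p$-periodic in $y$ and vanishes for $a\notin\Z_p$. So $\psi$ is determined by the functions $u_t=\tilde\psi(t,0)$ with $t=1,p,p^2,\dots$.

The function $u_t$ is fixed by the lower unipotent matrices in $\SL_2(\Z_p)$, and by the upper unipotent ones whose entry is divisible by $\Delta/\gcd(t,\Delta)$. Hence its Fourier transform is supported on $\mathfrak a$, and $u_t$ itself on $\mathfrak b_t$, where
\[
 \mathfrak a=\{x:\Nm x\in N\Delta\Z_p\},\qquad\mathfrak b_t=\{x:\Nm x\in N\gcd(t,\Delta)\Z_p\}.
\]
If $K_p$ is a field, these sets are ideals, and $u_t$ is periodic under the dual lattice $\mathfrak a^\vee=N\sqrt\Delta\,\mathfrak a^{-1}$.

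If $p$ ramifies, then $\mathfrak a^\vee=\mathfrak b_1\supsetneq\mathfrak b_t$ for $t>1$. So $u_1$ is a multiple of the characteristic function of $\mathfrak b_1$, the other $u_t$ vanish, and $\dim\cJ_p\leq1$.

If $p\nmid\Delta$, then $u_1$ is fixed by $\SL_2(\Z_p)$, and $u_t=\tilde\psi(t,1)=u_1$. For inert $p$, the ideal $\mathfrak a^\vee$ equals $\mathfrak b_1$ if $f_p$ is even and is strictly larger if $f_p$ is odd. This gives the bounds $1$ and $0$. For split $p$, the support of $u_1$ consists of elements of integral trace and norm, so it lies in $\Z_p^2\subset\Q_p^2=K_p$. The quadratic form is a unit times $x_1x_2/N$. A second partial Fourier transform turns $u_1$ into a function on $\Z_p^2$ which is invariant under the linear action of $\SL_2(\Z_p)$ and $N\Z_p$-periodic in the second variable. Such a function is determined by its values at $(p^j,0)$ with $0\leq j\leq f_p$. Hence $\dim\cJ_p\leq f_p+1$.
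\end{proof}

\section{Modular twists at the cusps}

In this section $\chi$ is modular of weight $k$, with $W$ and $\G'$ as in Definition \ref{def:modular}, and
\begin{equation}\label{eq:growth}
 \chi(Q)=O(e^{Cs})\qquad\text{for some }C>0.
\end{equation}

\begin{proposition}\label{prop:germ}
\begin{enumerate}[(i)]
\item If $k\notin\{\frac12,\frac32\}$, then $\chi([a,b,c])=O(e^{-Rs})$ as $c\to\infty$, for all fixed $a$, $b$ and $R$.
\item If $k\in\{\frac12,\frac32\}$, there are $M\geq1$ and functions $\varphi_\nu$ on $(\Z/M\Z)^3$, for $\nu\in\frac1M\Z$ bounded below, such that $\varphi_\nu(-\mu)=\epsilon_k\varphi_\nu(\mu)$ and
\[
 s^{3/2-k}\chi(Q)\sim\sum_\nu\varphi_\nu(Q)e(\nu z_Q)
\]
for $Q=[a,b,c]$ with $a,b$ fixed and $c\to\infty$.
\end{enumerate}
\end{proposition}

Here and below, $\sim$ means that for every $R$ all sufficiently long partial sums approximate the left hand side up to $O(e^{-Rs})$. The modulus $M$ does not depend on $a$ and $b$.

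\subsection{The weight}
Let $w$ be the width of the cusp $\infty$. By (R) there are a constant $B$ and functions $f_m\in W$, $m\geq1$, which agree modulo $\cA_B$ with $e(-mz/w)$ at $\infty$ and with $0$ at the other cusps. Let $F_m\in M_k^!(\G')$ have positive part $T_\chi(f_m)$, and put $A_m(d)=s^{3/2-k}\mt_\chi(f_m;d)$. For $a\geq1$ and $b,m\in\Z$ let
\[
 x_{a,b}(d)=s^{3/2-k}\chi\Bigl(\Bigl[a,b,\frac{d+b^2}{4a}\Bigr]\Bigr),\qquad
 X_{a,m}(d)=\sum_{b\bmod2aw}x_{a,b}(d)\,e\Bigl(\frac{mb}{2aw}\Bigr),
\]
with $x_{a,b}(d)=0$ unless $4a\mid d+b^2$. Note that $X_{a,m}$ depends only on $m\bmod2aw$.

The set $\cQ_d$ has $O(d)$ classes, and $\Im z_Q\leq s/2$ for all $Q\in\cQ_d$. The classes that meet $\{\Im z>1\}$ are represented once by the forms with $a<s/2$ and $b\bmod2aw$, and their stabilizers are trivial. Up to $O_m(e^{\pi Bs})$, the value $f_m(z_Q)$ is $e(-mz_Q/w)$ on these forms and $0$ on the remaining classes. Hence for every $a_0\geq0$
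\begin{equation}\label{eq:star}
 A_m(d)=\sum_{a\leq a_0}X_{a,m}(d)\,e^{\pi ms/aw}+O_{m,a_0}\Bigl(\exp\Bigl(\frac{\pi ms}{(a_0+1)w}+C_1s\Bigr)\Bigr),
\end{equation}
where $C_1=C+\pi B+1$ does not depend on $m$ and $a_0$.

\begin{proof}[Proof of Proposition \ref{prop:germ}(i)]
Suppose that the estimate fails, and take the least $a$ for which it does. Then there are $m$ and $R$ such that $X_{a,m}$ is not $O(e^{-Rs})$. We enlarge $m$ within its class modulo $2aw$ and put $\lambda_0=\pi m/aw$. For large $m$ we have $\lambda_0>R$, and \eqref{eq:star} gives
\[
 A_m=X_{a,m}e^{\lambda_0s}+O(e^{(\lambda_0-R)s}),\qquad A_{m+2aw}=e^{2\pi s}\bigl(A_m+O(e^{(\lambda_0-R)s})\bigr).
\]
By the first relation, the largest exponent $\lambda$ in the expansion of $A_m$ in Lemma \ref{lem:HR} exceeds $\lambda_0-R$. By \eqref{eq:bessel},
\[
 e^{-\lambda s}A_m(d)=\xi_\lambda(d)\Bigl(1-\frac\kappa{\lambda s}\Bigr)+O(s^{-2}).
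\]
By the second relation, the largest exponent for $A_{m+2aw}$ is $\lambda+2\pi$, with the same periodic coefficient. Comparing the terms of order $1/s$ we find $\kappa/\lambda=\kappa/(\lambda+2\pi)$. So $\kappa=0$ and $k\in\{\frac12,\frac32\}$.
\end{proof}

\subsection{Asymptotic expansions}
From now on $k\in\{\frac12,\frac32\}$, so that $\cI(\lambda s)$ may be replaced by $e^{\lambda s}$. We say that a sequence $x(d)$ \emph{has an expansion} if $x(d)\sim\sum_{\lambda\in\R}\xi_\lambda(d)e^{\lambda s}$, where the $\xi_\lambda$ have a common period and only finitely many $\lambda$ above any given bound occur. The $\xi_\lambda$ are then unique, and we put $x[\lambda,r]=\hat\xi_\lambda(r)$.

\begin{lemma}\label{lem:exp}
All $X_{a,m}$ and $x_{a,b}$ have expansions, with exponents $\lambda\leq C_1$.
\end{lemma}

\begin{proof}
We argue by induction on $a$. By \eqref{eq:star} with $a_0=0$, the last part of Lemma \ref{lem:HR} applies to $F_m$ with $R=\pi m/w+C_1$. So the terms of $A_m$ with $\lambda>\pi m/((a+1)w)+C_1$ involve only denominators $n\leq n_1(a+1)$. Now solve \eqref{eq:star}, with $a_0=a$, for $X_{a,m}$. By the induction hypothesis we obtain
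\[
 X_{a,m}(d)=\sum_\lambda\xi_\lambda(d)e^{\lambda s}+O_m\Bigl(\exp\Bigl(C_1s-\frac{\pi ms}{a(a+1)w}\Bigr)\Bigr),
\]
where the sum is finite and the $\xi_\lambda$ have a period that does not depend on $m$. If $m\to\infty$ in a class modulo $2aw$, the left hand side stays fixed. So these sums fit together to an expansion. Fourier inversion in $m$ gives the expansion of $x_{a,b}$, and \eqref{eq:growth} bounds the exponents.
\end{proof}

For $t>0$ and $\nu,\eta\in\R$ we put $a=tn/4$ and $m=w(t\eta+\nu)$, and we define
\begin{equation}\label{eq:Psi}
 \Psi_{\gamma,t,\nu}(\eta)=\sqrt n\,e(-\delta\eta^2/n)\,X_{a,m}[-\pi\nu/a,\alpha/n]
\end{equation}
if $a$ and $m$ are integers, and $\Psi_{\gamma,t,\nu}(\eta)=0$ otherwise. This vanishes unless $\nu\geq-C_1nt/4\pi$. The function $e(\delta\eta^2/n)\Psi_{\gamma,t,\nu}(\eta)$ has period $n/2$ in $\eta$.

Let $p_{m,\gamma}$ describe the principal parts of $F_m$. We compare the coefficients of $e(-d\alpha/n)e^{4\pi\eta s/n}$ in \eqref{eq:star}, with $a_0$ large. By \eqref{eq:HR}, for $m\geq1$ and $\eta>C_1n/4\pi$,
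\begin{equation}\label{eq:master}
 \frac{i^k}{\sqrt2}\,\eta^{1/2-k}p_{m,\gamma}(\eta)=\sum_{t>0}\Psi_{\gamma,t,m/w-t\eta}(\eta).
\end{equation}
The sum is finite. The next lemma allows us to separate its terms.

\begin{lemma}\label{lem:sep}
Let $L,C'>0$. For $t\in\frac1L\Z_{>0}$ and $\nu\in\R$ let $D_{t,\nu}$ be a function on $\R$ such that $D_{t,\nu}(\eta)=0$ unless $w(t\eta+\nu)\in\Z$ and $\nu\geq-C't$. Assume that the support of each $D_{t,\nu}$ is empty or unbounded above, and that $\sum_tD_{t,m/w-t\eta}(\eta)=0$ for all $m\geq1$ and $\eta>C'$. Then all $D_{t,\nu}$ vanish.
\end{lemma}

\begin{proof}
Otherwise take $D_{t,\nu}\neq0$ with $t$ minimal. Choose a large $\eta$ in its support and put $m=w(t\eta+\nu)$. For all $t'\geq t+1/L$ we have $m/w-t'\eta=\nu-(t'-t)\eta<-C't'$. So the sum has exactly one non-zero term, which is impossible.
\end{proof}

Fix a multiple $M_0$ of $4$ such that $\G'$ contains all conjugates of $\left(\left(\begin{smallmatrix}1&M_0\\0&1\end{smallmatrix}\right),1\right)$ in $\Mp_2(\Z)$, and let $U=\left(\begin{smallmatrix}1&0\\M_0&1\end{smallmatrix}\right)$.

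\begin{lemma}\label{lem:Psi}
The function $\Psi_{\gamma,t,\nu}$ is periodic and supported on $M_0^{-1}\Z$. If $\alpha>0$, then
\[
 \Psi_{U^j\gamma,t,\nu}=\Psi_{\gamma,t,\nu}\quad(j\geq0),\qquad
 \Psi_{-U^{-j}\gamma,t,\nu}=e^{-\pi ik}\Psi_{\gamma,t,\nu}\quad(jM_0\alpha>n).
\]
\end{lemma}

\begin{proof}
The left hand side of \eqref{eq:master} vanishes unless $M_0\eta^2\in\Z$. We apply Lemma \ref{lem:sep} to $D_{t,\nu}(\eta)=(e(M_0\eta^2)-1)\Psi_{\gamma,t,\nu}(\eta)$. To check the condition on supports, suppose that $D_{t,\nu}(\eta)\neq0$. Then $\Psi_{\gamma,t,\nu}(\eta+jn/2)\neq0$ for all $j\in\Z$. The polynomial $M_0(\eta+jn/2)^2$ in $j$ is not integral at $j=0$, so it cannot be integral for all large $j$. Thus the lemma applies.

It follows that $M_0\eta^2$ and $M_0(\eta+n/2)^2$ are integers on the support of $\Psi_{\gamma,t,\nu}$. There $\eta$ is rational and $M_0\eta\in\Z$. As $e(\delta\eta^2/n)$ is periodic on $M_0^{-1}\Z$, so is $\Psi_{\gamma,t,\nu}$.

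By the choice of $M_0$ we have $F_m(U^j\tau)=(jM_0\tau+1)^kF_m(\tau)$ for all $j\in\Z$. Comparing arguments gives $F_m|U^j\gamma=F_m|\gamma$ and $F_m|(-U^{-j}\gamma)=e^{-\pi ik}F_m|\gamma$ in the stated ranges. The two identities now follow from \eqref{eq:master} and Lemma \ref{lem:sep}, applied to the differences of their two sides, which are periodic.
\end{proof}

\subsection{Periodicity}
We now take the Fourier transform of $\chi([a,b,c])$ in $c$. This is the partial Fourier transform that is commonly used to expand theta kernels at a cusp, as in \cite[Section 5]{Bo1}.

\begin{proof}[Proof of Proposition \ref{prop:germ}(ii)]
For $a\geq1$, $b\in\Z$, $y\in\Q$ and $\nu\in\R$ put
\[
 \Phi_\nu(a,b;y)=4a\,e\Bigl(\frac{b^2y}{4a}+\frac{\nu b}{2a}\Bigr)\,x_{a,b}\Bigl[-\frac{\pi\nu}a,\frac y{4a}\Bigr].
\]
Since $x_{a,b}$ is supported on $d\equiv-b^2\bmod4a$, this has period $1$ in $y$. Lemma \ref{lem:exp} becomes
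\begin{equation}\label{eq:phi}
 s^{3/2-k}\chi(Q)\sim\sum_\nu\varphi_\nu(a,b,c)e(\nu z_Q),\qquad
 \varphi_\nu(a,b,c)=\sum_{y\in\Q/\Z}\Phi_\nu(a,b;y)e(-cy).
\end{equation}
Write $(y,4a)=t(\alpha,n)$ with $t>0$ and coprime integers $\alpha,n$, and complete them to a matrix $\gamma$. Fourier inversion in $m$ turns \eqref{eq:Psi} into
\begin{equation}\label{eq:kernel}
\begin{split}
 \Phi_\nu(a,b;y)&=\frac2w\sum_{\eta\bmod n/2}\Psi_{\gamma,t,\nu}(\eta)K_\gamma(b,\eta),\\
 K_\gamma(x,\eta)&=\frac1{\sqrt n}\,e\Bigl(\frac{\alpha x^2-2x\eta+\delta\eta^2}n\Bigr).
\end{split}
\end{equation}

We first bound the denominators of $y$ and $\nu$. Suppose that $y>0$ and $\Phi_\nu(a,b;y)\neq0$. Then $\Psi_{\gamma,t,\nu}=\Psi_{U\gamma,t,\nu}\neq0$, so both $tn/4$ and $t(n+M_0\alpha)/4$ are integers. Hence $y$ and $t=\delta y-4\beta a$ lie in $\frac4{M_0}\Z$. Since $w(t\eta+\nu)\in\Z$ for some $\eta\in M_0^{-1}\Z$, we get $\nu\in\frac1M\Z$ with $M=wM_0^2$. In particular, $\varphi_\nu$ has period $M$ in $c$.

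Now fix $\nu$ and consider the tempered distributions $P_{a,y}=\sum_b\Phi_\nu(a,b;y)\boldsymbol\delta_b$ on $\R$, where $\boldsymbol\delta_b$ is the Dirac measure at $b$. By \eqref{eq:kernel} and Poisson summation,
\[
 P_{a,y}(x)=\frac2w\sum_{\eta\in M_0^{-1}\Z}\Psi_{\gamma,t,\nu}(\eta)K_\gamma(x,\eta),
\]
with convergence as tempered distributions. For $\alpha\neq0$ the Fourier transform of $K_\gamma$ in $x$, with respect to $e(-x\zeta)$, is
\[
 \frac{e(\sgn(\alpha)/8)}{\sqrt{2|\alpha|}}\;e\Bigl(\frac{\beta\eta^2-\eta\zeta-n\zeta^2/4}\alpha\Bigr).
\]
Let $y\in\frac4{M_0}\Z$ be positive. Lemma \ref{lem:Psi} and the equality $-ie^{-\pi ik}=\epsilon_k$ give
\begin{align}
 \hat P_{a+jM_0y/4,\,y}(\zeta)&=e(-jM_0\zeta^2/4)\,\hat P_{a,y}(\zeta)&&(j\geq0),\label{eq:shift}\\
 \hat P_{jM_0y/4-a,\,-y}(\zeta)&=\epsilon_k\,e(jM_0\zeta^2/4)\,\hat P_{a,y}(-\zeta)&&(jM_0y>4a).\label{eq:flip}
\end{align}
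All the distributions $P$ are measures on $\Z$, so their Fourier transforms have period $1$. Replacing $\zeta$ by $\zeta+1$ in \eqref{eq:shift} with $j=1$ yields $e(-M_0\zeta/2)\hat P_{a,y}=\hat P_{a,y}$. Thus $\Phi_\nu$ has period $M_0/2$ in $b$, and $\hat P_{a,y}$ is a measure on $\frac2{M_0}\Z$. On this set the exponential factors in \eqref{eq:shift} and \eqref{eq:flip} equal $1$ if $M_0\mid j$.

By \eqref{eq:shift}, the function $a\mapsto\Phi_\nu(a,b;y)$ therefore has period $M_0^2y/4$. Replacing $y$ by $y+1$, we see that it also has period $M_0^2(y+1)/4$, and hence period $M_0^2/4$. We extend it periodically to all $a\in\Z$. Then \eqref{eq:flip}, with $j$ a large multiple of $M_0^2$, reads $\Phi_\nu(-a,b;-y)=\epsilon_k\Phi_\nu(a,-b;y)$.

So the functions $\varphi_\nu$ in \eqref{eq:phi} are defined on $(\Z/M\Z)^3$ and have the required parity. Finally, Lemma \ref{lem:exp} for $1\leq a\leq M$ shows that $\varphi_\nu=0$ for $\nu<-C_1M/\pi$.
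\end{proof}

\section{The classification of modular twists}

\begin{theorem}\label{thm:main}
Let $\G\subset\SL_2(\Z)$ have finite index, let $k\in\frac12\Z$, and let $\chi$ be a twist for $\G$ with $\chi(Q)=O(e^{C\sqrt{d(Q)}})$ for some $C>0$.
\begin{enumerate}[(i)]
\item If $k\notin\{\frac12,\frac32\}$, then $\chi$ is modular of weight $k$ if and only if it is negligible.
\item If $k\in\{\frac12,\frac32\}$, then $\chi$ is modular of weight $k$ if and only if there are $M\geq1$ and meromorphic modular functions $g_\mu$ for $\G\cap\G(M)$, indexed by $\mu\in(\Z/M\Z)^3$, such that $g_{-\mu}=\epsilon_kg_\mu$ and
\[
 \chi(Q)=d(Q)^{k/2-3/4}\,g_{Q\bmod M}(z_Q)
\]
whenever $z_Q$ lies outside a certain finite set of $\G$-orbits. For given $M$ the functions $g_\mu$ are unique.
\end{enumerate}
\end{theorem}

\begin{remark}
No further twists arise if Definition \ref{def:modular} admits holomorphic parts of harmonic Maass forms for $\G'$ whose shadows are holomorphic modular forms. The shadows lie in a space of finite dimension, so they can be removed by shrinking $W$.
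\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Uniqueness follows from Lemma \ref{lem:dense}. Negligible twists are modular of every weight by Lemma \ref{lem:negl}. Let $g\in\cK_{M,k}$, and assume as we may that $\G\subset\G(M)$. For $f$ in a subspace of finite codimension, all $fg_\mu$ belong to $W_0(\G)$ and vanish at all poles of $g$ in $Y$. Then $T_{\chi_g}(f)=\sum_\mu T_{\theta_\mu}(fg_\mu)$. So $\chi_g$ is modular by Theorem \ref{thm:lift}, and the conditions are sufficient.

Conversely, let $\chi$ be modular of weight $k$. We treat both cases at once; in case (i) all terms indexed by $\mu$ are to be omitted. For $\sigma\in\G\backslash\SL_2(\Z)$, the function $\chi\circ\sigma$ is a modular twist for $\sigma^{-1}\G\sigma$. We apply Proposition \ref{prop:germ} to these finitely many twists, choose a common modulus $M\geq3$, and replace $\G$ by $\G\cap\G(M)$. All cusp widths are now multiples of $M$. So we obtain formal elements $g_\mu\in\cA$ with $g_{-\mu}=\epsilon_kg_\mu$ and
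\begin{equation}\label{eq:formal}
 \chi(Q)\sim\sum_\mu\theta_\mu(Q)\,g_\mu(z_Q)
\end{equation}
for $Q=\sigma_\ell[a,b,c]$ with $\ell,a,b$ fixed and $c\to\infty$. Here $g_\mu(z_Q)$ is the $\ell$-component of $g_\mu$ evaluated at $q_\ell(z_Q)$. We have to show that the $g_\mu$ lie in the function field $\cK$ of $X$ and that they describe $\chi$ on all of $Y$.

\emph{Step 1: comparison with the theta lifts.} Let $W$ be as in Definition \ref{def:modular}, and shrink $\G'$ so that it serves for $\chi$ and for all $\theta_\mu$. By (R) we have $\cA=W_0(\G)+\cA_B$ for some $B$. For $f\in W$ choose $f_\mu\in W_0(\G)$ with $fg_\mu-f_\mu\in\cA_B$, and put
\[
 E_f(d)=\mt_\chi(f;d)-\sum_\mu\mt_{\theta_\mu}(f_\mu;d).
\]
We claim that $E_f(d)=O_f(e^{C_2s})$ with $C_2$ independent of $f$. Choose $a_0$, depending on $f$, so large that $f(z_Q)$ and all $f_\mu(z_Q)$ are $O_f(e^s)$ unless $Q$ is equivalent to some $\sigma_\ell[a,b,c]$ with $a\leq a_0$. The number of these exceptional classes is bounded independently of $d$, and by \eqref{eq:formal} each contributes $O_f(s^{k-3/2}e^{\pi Bs})$. The other classes contribute $O_f(e^{(C+2)s})$ in total. This proves the claim.

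The series $\sum_dE_f(d)q^d$ is the positive part of a form in $M_k^!(\G')$. By Lemma \ref{lem:HR}, the pole orders of this form are bounded independently of $f$. Hence the sequences $E_f$, $f\in W$, span a space of finite dimension.

\emph{Step 2: differentials.} For each $z\in Y$ fix a differential $\omega_z$ on $X$ with a simple pole of residue $1$ at $z$, at most simple poles at the cusps, and no other poles. For a finitely supported sequence $\bc=(c_d)$ put
\[
 \omega_\chi(\bc)=\sum_dc_d\sum_{Q\in\G\backslash\cQ_d}\chi(Q)\,\omega_{z_Q},
\]
and define $\omega_\mu(\bc)$ in the same way with $\theta_\mu$ in place of $\chi$. As $\G$ has no elliptic elements, $\omega_\chi(\bc)$ has the residue divisor $\sum_dc_dZ_\chi(d)$ on $Y$. The residue theorem gives
\[
 \sum_dc_d\,\mt_\chi(f;d)=-\Res(f\omega_\chi(\bc)),
\]
and likewise for $\theta_\mu$. Consider the formal differential
\[
 \Omega(\bc)=\omega_\chi(\bc)-\sum_\mu g_\mu\omega_\mu(\bc).
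\]
Let $\mathcal C$ be the space of all $\bc$ that satisfy the following conditions.
\begin{enumerate}[(a)]
\item We have $\sum_dc_dE_f(d)=0$ for all $f\in W$.
\item All $\omega_\mu(\bc)$ vanish to order at least $B$ at the cusps.
\item We have $\Res(f\Omega(\bc))=0$ for $f$ in a fixed complement of $W$ in $M_0^!(\G)$.
\end{enumerate}
By Step 1 these are finitely many linear conditions, so $\mathcal C$ has finite codimension. For $\bc\in\mathcal C$ and $f\in W$, condition (b) gives $\Res(fg_\mu\omega_\mu(\bc))=\Res(f_\mu\omega_\mu(\bc))$. Thus $\Res(f\Omega(\bc))=-\sum_dc_dE_f(d)=0$. By (c) and (D), we conclude that $\Omega(\bc)$ is a meromorphic differential on $X$ without poles in $Y$.

In case (i) this says that $\sum_dc_dZ_\chi(d)=0$ for all $\bc\in\mathcal C$. Then $\chi$ is negligible by Lemma \ref{lem:negl}.

\emph{Step 3: algebraicity.} In case (ii), we identify meromorphic differentials with elements of $\cK$ by dividing by a fixed one. The vectors $(\omega_\mu(\bc))_\mu$ then lie in the $\cK$-vector space $\cK_{M,k}$, on which the pairing $\sum_\mu u_\mu u'_\mu$ is non-degenerate.

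These vectors span $\cK_{M,k}$ as $\bc$ runs over $\mathcal C$. Indeed, suppose that $u\in\cK_{M,k}$ is orthogonal to all of them. Taking residues shows that $\sum_dc_dZ_{\chi_u}(d)$ is supported on the poles of $u$ for every $\bc\in\mathcal C$. Since $\mathcal C$ has finite codimension, the divisors $Z_{\chi_u}(d)$ span a space of finite dimension. Lemmas \ref{lem:negl} and \ref{lem:dense} give $u=0$.

By Step 2, the sum $\sum_\mu g_\mu\omega_\mu(\bc)=\omega_\chi(\bc)-\Omega(\bc)$ lies in $\cK$ for every $\bc\in\mathcal C$. So $\sum_\mu g_\mu u_\mu\in\cK$ for all $u\in\cK_{M,k}$, which means that $g\in\cK_{M,k}$. Finally we take the residues of $\Omega(\bc)$ on $Y$. They show that $\sum_dc_dZ_{\chi-\chi_g}(d)$ is supported on the poles of $g$ for every $\bc\in\mathcal C$. Hence $\chi-\chi_g$ is negligible.
\end{proof}

\section{Applications and Examples}

\subsection{Twists of slow growth}

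\begin{proof}[Proof of Theorem \ref{thm:intro}]
A twist as in (ii) is a linear combination of the $\theta_\mu$, so (ii) implies (i). Now assume (i), and let $g$ be as in Theorem \ref{thm:main}. If $g_\mu$ had a pole in $\h$, Lemma \ref{lem:dense} would give a sequence of forms with $|\chi(Q)|\gg s$. A pole at a cusp would make $\chi(\sigma_\ell[a,b,c])$ grow exponentially in $s$ along a progression of values of $c$. So all $g_\mu$ are constant, and $\chi_g$ has the shape required in (ii).

The twist $\chi_0=\chi-\chi_g$ satisfies (i), has size $o(s)$, and is supported on the forms with $z_Q$ in a finite set $S\subset Y$. We must show that $\chi_0=0$.

Evaluation maps $W_0(\G)$ onto $\C^S$. Otherwise there would be a non-zero divisor on $S$ whose value at every $f\in M_0^!(\G)$ is a fixed linear combination of the constant terms of $f$. By the residue theorem and (D), there would then be a differential on $X$ with a simple pole in $Y$ whose expansion at each cusp is a multiple of $dq_\ell/q_\ell$. Its pullback to $\h$ would be a multiple of $dz$, which has no poles.

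Given a primitive form $Q_0$ with $z_{Q_0}\in S$, we can therefore choose $f\in W_0(\G)$ with
\[
 T_{\chi_0}(f)=\sum_{n\geq1}\chi_0(nQ_0)q^{n^2d(Q_0)}.
\]
This is the positive part of a form $F$ of weight $3/2$, and $\chi_0(nQ_0)=o(n)$. By Parseval's identity, the mean value of $v^{3/2}|F(u+iv)|^2$ over a period in $u$ tends to $0$ as $v\to0$. Long closed horocycles on a hyperbolic surface of finite area become equidistributed \cite{Sa}. Applying this to compactly supported minorants of the invariant function $v^{3/2}|F|^2$ gives $F=0$. Thus $\chi_0=0$.

For the last assertion, let $\vartheta(\tau)=\sum_{n\geq1}\left(\frac{-4}n\right)nq^{n^2}$, a unary theta series of weight $3/2$. Take $\G=\SL_2(\Z)$, put $\chi(Q)=\left(\frac{-4}n\right)n$ if $Q$ is equivalent to $[n,0,n]$, and put $\chi(Q)=0$ otherwise. Then $T_\chi(f)=\frac12f(i)\vartheta(4\tau)$ and $|\chi(Q)|\leq s/2$, but $\chi$ is unbounded.
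\end{proof}

\subsection{The group $\G_0(N)$}
We return to the notation of Section 3. For an integral ideal $\fn$ of norm $N$ and $h\in\Z/2N\Z$ we define a twist for $\G_0(N)$, supported on the forms $[Na,b,c]$, by
\[
 \chi_{\fn,h}([Na,b,c])=\psi_\fn(a,b,c,h)+\psi_\fn(-a,-b,-c,h).
\]
Primitive ideals of norm $N$ exist exactly if $\Delta$ is a square modulo $4N$, and they give the twisted traces $\mt_{\Delta,r}$ of \cite{AE}.

\begin{theorem}\label{thm:level}
Let $N\geq1$, and let $\Delta$ be any fundamental discriminant. Let $(\chi_h)_{h\bmod2N}$ be twists for $\G_0(N)$ which are supported on the forms $[Na,b,c]$ and satisfy \eqref{eq:growth}. Put
\[
 T(f)=\sum_{h\bmod2N}\ \sum_{d>0}\mt_{\chi_h}(f;d)\,q^{d/4N|\Delta|}\,\e_h.
\]
\begin{enumerate}[(i)]
\item The series $T(f)$ is the positive part of a form in $M^!_{3/2,\tilde\rho}$ for all $f$ in a subspace of finite codimension of $M_0^!(\G_0(N))$ if and only if there are meromorphic modular functions $g_\fn$ for $\G_0(N)$ such that
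\[
 \chi_h(Q)=\sum_\fn g_\fn(z_Q)\chi_{\fn,h}(Q)
\]
for all $h$, up to negligible twists.
\item Assume that $\chi_h(Q)=o(\sqrt{d(Q)})$. Then $T(f)$ is the positive part of a form in $M^!_{3/2,\tilde\rho}$ for all $f\in W_0(\G_0(N))$ if and only if there are constants $g_\fn$ with $\chi_h=\sum_\fn g_\fn\chi_{\fn,h}$ for all $h$.
\end{enumerate}
\end{theorem}

\begin{proof}
The Weil representations are unitary and the $\psi_\fn$ are real. So by Proposition \ref{prop:int}, the matrices $(\psi_\fn(\mu,h))_{h,\mu}$ span the intertwiners from $\rho_\Lambda$ to $\tilde\rho$ that are supported on $\Z^3$. Applying them to the lifts $I(fg_\fn)$ of Theorem \ref{thm:lift} shows that both conditions are sufficient.

Suppose that $T(f)$ has the property in (i). After rescaling $\tau$ we see that each $\chi_h$ is modular of weight $3/2$. Let $\Lambda=M\Z^3$ with $M$ sufficiently divisible. Theorem \ref{thm:main} provides a matrix $G=(G_{h,\mu})$ of meromorphic modular functions for a congruence subgroup, with $\mu\in\Lambda'/\Lambda$, whose rows give the $\chi_h$ up to negligible twists. It is even in $\mu$. By uniqueness it is supported on $\Z^3$ and satisfies $G_{h,\sigma\mu}(\sigma z)=G_{h,\mu}(z)$ for $\sigma\in\G_0(N)$.

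Write $G=\sum_ig_iG_i$ with constant matrices $G_i$ and linearly independent functions $g_i$. For $f$ in a subspace of finite codimension, a fixed positive multiple of $T(f)$ is the positive part of $\sum_iG_iI(fg_i)$, the lifts being taken for a sufficiently small congruence subgroup. Since the positive part determines the form, this sum transforms with $\tilde\rho$. Hence for $\gamma\in\Mp_2(\Z)$
\[
 \sum_i\bigl(G_i\rho_\Lambda(\gamma)-\tilde\rho(\gamma)G_i\bigr)I(fg_i)=0.
\]
The operator $\rho_\Lambda(\gamma)$ commutes with the actions of $-1$ and $\G_0(N)$ on $\Lambda'/\Lambda$. So $G'=G\rho_\Lambda(\gamma)-\tilde\rho(\gamma)G$ is again even and equivariant. After scaling $\Lambda'$ into the integral forms, each row of $G'$ defines a twist for $\G_0(N)$ of the type \eqref{eq:chig}. The displayed identity says that its traces vanish on a subspace of finite codimension. Lemmas \ref{lem:negl} and \ref{lem:dense} give $G'=0$.

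Thus every $G_i$ is an even intertwiner supported on $\Z^3$, and so it is a linear combination of the even parts of the $\psi_\fn$. This gives the formula in (i), and averaging makes the $g_\fn$ invariant under $\G_0(N)$. In the situation of (ii), Theorem \ref{thm:intro} shows that $G$ is constant and that there is no negligible error.
\end{proof}

\subsection{The hypotheses of the main theorem}
We close with two examples for $\G=\SL_2(\Z)$, where $M_0^!(\G)=\C[j]$. Both use the fact that class numbers of negative discriminants tend to infinity.

\begin{proposition}
Theorem \ref{thm:main} becomes false if the growth condition is omitted. It also becomes false if the group $\G'$ in Definition \ref{def:modular} is allowed to depend on $f$.
\end{proposition}

\begin{proof}
Any finitely many coefficients of positive index of an element of $\C[j]$ can be prescribed. Otherwise (D) would produce a non-zero form of weight $2$ with positive part $0$.

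Let $H(n)\geq1$ be the number of classes in $\cQ_{4n}$. By Vandermonde's determinant, the values of a twist on $\cQ_{4n}$ correspond bijectively to the traces $\mt_\chi(j^m;4n)$ with $0\leq m<H(n)$. We put $\chi=0$ on $\cQ_d$ for $4\nmid d$. We construct the rest of $\chi$, together with $F_0,F_1,\ldots\in\C[j]$, so that $\mt_\chi(j^m;4n)$ is the $n$-th coefficient of $F_m$ for all $m\geq0$ and $n\geq1$. Let $F_0=j$. Once $F_0,\dots,F_{m-1}$ are chosen, they determine $\chi$ on $\cQ_{4n}$ for the finitely many $n$ with $H(n)\leq m$. We choose $F_m$ to have the coefficients $\mt_\chi(j^m;4n)$ at these $n$.

Then $T_\chi(j^m)$ is the positive part of $F_m(4\tau)$, so $\chi$ is modular of weight $0$. The traces of a negligible twist are supported on finitely many square classes, whereas $\mt_\chi(1;4n)>0$ for all $n$. So $\chi$ is not negligible.

For the second claim choose primes $3<p_1<p_2<\cdots$, congruent to $3$ modulo $4$, such that $\cQ_{p_l}$ has more than $l$ classes. Let $\phi_l\neq0$ be a function on these classes with $|\phi_l|\leq1$ and $\sum_Q\phi_l(Q)j(z_Q)^m=0$ for $0\leq m<l$. Put $\chi(nQ)=\left(\frac{-4}n\right)n\,\phi_l(Q)$ for $Q\in\cQ_{p_l}$ and $n\geq1$, and put $\chi=0$ elsewhere. Then $\chi=O(s)$, and $T_\chi(j^m)$ is a linear combination of the modular forms $\vartheta(p_l\tau)$ with $l\leq m$.

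Every class modulo $M$ contains forms $Q$ for which $d(Q)$ is exactly divisible by two arbitrarily large primes, and $\chi$ vanishes on these forms. So $\chi-\chi_g$ can be negligible only for $g=0$. But $\chi$ is not negligible.
\end{proof}

We do not know how far the growth condition in Theorem \ref{thm:main} can be relaxed, nor whether $\G'$ may depend on $f$ in Theorem \ref{thm:intro}.

\end{document}
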